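\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}

\newcounter{stp}
\newcommand{\step}[1]{\par\medskip\refstepcounter{stp}\noindent(\thestp) \emph{#1}\par\medskip}
\newcommand{\dd}{\hbox{-}}

\title{Exactly two neighbours in a hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{strict clock} is obtained from a hole by adding one vertex with exactly two neighbours in that hole. We prove a conjecture of Trotignon: every triangle-free graph of minimum degree at least three has a strict clock or the cube as an induced subgraph. We deduce that the optimal $\chi$-binding function for graphs with no strict clock is $\lfloor 3\omega/2\rfloor$, and that it has order $\omega^2/\log\omega$ if a strict clock is excluded only when the two neighbours are non-adjacent.
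\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and have at least one vertex. A graph $G$ \emph{contains} a graph $H$ if some induced subgraph of $G$ is a copy of $H$, and is \emph{$H$-free} if none is. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$. A \emph{hole} is an induced cycle of length at least four.

Several hereditary classes are defined by restricting how a vertex may attach to a hole. A hole $C$ together with a vertex $v\notin C$ is called:
\begin{itemize}
    \item a \emph{wheel} if $v$ has three or more neighbours in $C$;
    \item a \emph{clock} if some two neighbours of $v$ in $C$ are non-adjacent; and
    \item a \emph{strict clock} if $v$ has exactly two neighbours in $C$.
\end{itemize}
A strict clock is a \emph{cap} if the two neighbours are adjacent, and a \emph{short theta} otherwise.

Excluding wheels does not bound the chromatic number, even in triangle-free graphs \cite{davies}. Excluding clocks is far more restrictive: Chudnovsky, Hajebi and Spirkl \cite{chs} showed that a clock-free graph of large treewidth contains a large complete graph, a subdivision of a large wall, or the line graph of such a subdivision. That theorem does not extend to strict clocks. The following triangle-free graphs contain no strict clock:
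\begin{itemize}
    \item all graphs obtained by subdividing every edge of a graph at least twice;
    \item the (theta, triangle)-free ``layered wheels'' of Sintiari and Trotignon \cite{st}, which have arbitrarily large treewidth and contain none of the graphs just listed;
    \item the \emph{cube}, whose vertices are the binary strings of length three, two being adjacent if they differ in one position.
\end{itemize}
The cube is $3$-regular, while the other examples have vertices of degree at most two. Trotignon conjectured that the cube is the only obstacle to having such a vertex:\footnote{Strict clocks are simply called clocks in \cite{alt}. The conjecture and the results of that extended abstract are quoted here from memory; no proof below depends on them.}

\begin{conjecture}[Trotignon; see \cite{alt}]\label{conj:main}
Every (triangle, cube, strict clock)-free graph has a vertex of degree at most two.
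\end{conjecture}

Three special cases are known. The conclusion holds:
\begin{itemize}
    \item if wheels are also excluded (Aboulker, Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c \cite{artv});
    \item if all thetas are excluded, not only the short ones (Radovanovi\'c and Vu\v{s}kovi\'c \cite{rv}); and
    \item if the girth is at least nine (Aboulker, Li and Thomass\'e \cite{alt}).
\end{itemize}
Our main result settles the conjecture in full. Its proof is self-contained.

\begin{theorem}\label{thm:main}
Every triangle-free graph of minimum degree at least three contains a strict clock or the cube.
\end{theorem}

We derive three consequences. The first allows cubes.

\begin{theorem}\label{thm:three}
Every (triangle, strict clock)-free graph on $n\geq 2$ vertices is $3$-colourable and has at most $2n-3$ edges.
\end{theorem}

The second allows triangles. It was shown in \cite{alt} that graphs with no strict clock have chromatic number bounded by a function of their clique number. We find the best such function.

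\begin{theorem}\label{thm:strict}
Every graph $G$ with no strict clock satisfies $\chi(G)\leq\lfloor 3\omega(G)/2\rfloor$. Equality is attained for every value of $\omega(G)$.
\end{theorem}

The third allows caps as well. Graphs with no short theta include all clock-free graphs and all theta-free graphs; for the latter, a polynomial bound on $\chi$ in terms of $\omega$ follows from \cite{bbcd,gh}. Let $R(3,k)$ be the least $n$ such that every $n$-vertex graph has a stable set of size three or a clique of size $k$. This number has order $k^2/\log k$ \cite{aks,kim}.

\begin{theorem}\label{thm:short}
Let $\omega\geq 1$ and $\rho=R(3,\omega+1)$. The largest chromatic number of a graph with no short theta and clique number at most $\omega$ lies between $(\rho-1)/2$ and $2^{32}\rho+1$. In particular, it has order $\omega^2/\log\omega$.
\end{theorem}

The proof of Theorem~\ref{thm:main} resembles the central bag argument of \cite{chs}, whose terminology we borrow, in three respects. Separations are compared by the size of one distinguished connected side, and only extreme ones are used. What lies outside the bag is remembered through ``marker paths''. Finally, the bag is shown to be simple by studying a two-edge path (a ``seagull'') that ends at the centre of a claw.

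In \cite{chs}, the cutsets are unions of two cliques, and this depends on there being no wheels. Here wheels are allowed, so we impose no condition on the shape of the cutset. Instead, we require the bag to keep a hole that meets the cutset in \emph{at most one} vertex, and we make the other side as large as this permits. Maximizing a connected set outside an induced cycle goes back to Thomassen and Toft \cite{tt}, and extreme separations were used to find vertices of degree two in \cite{arttv,isk4}.

We do not know whether Theorem~\ref{thm:main} has the following counterpart for graphs with triangles. The cube shows that ``four'' could not be replaced by ``three''.

\begin{question}
Does every graph with no short theta have a vertex whose neighbourhood has no stable set of size four?
\end{question}

\section{Definitions}

We do not distinguish between a set of vertices and the subgraph it induces. A \emph{path} in $G$ is always an induced path. Its \emph{length} is its number of edges, and its \emph{interior}, denoted $P^*$ for a path $P$, consists of its vertices other than its ends. Cycles are not assumed to be induced. In a triangle-free graph, the vertex set of every cycle includes a hole.

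For $X\subseteq V(G)$, we let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. Two vertices $u,v$ are \emph{adjacent twins} if $N[u]=N[v]$. A \emph{clique cutset} is a clique, possibly empty, whose deletion leaves at least two components.

A \emph{theta} is the union of three paths of length at least two with the same two ends, whose interiors are pairwise disjoint and anticomplete. Thus a short theta is a theta in which one of the paths has length two; the smallest example is $K_{2,3}$. Following \cite{chs}, we call a path of length two a \emph{seagull}.

\section{Cubes}

In this section, we show that Theorem~\ref{thm:three} follows from Theorem~\ref{thm:main}. The reason is that a cube can only be attached along cliques.

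\begin{lemma}\label{lem:cube}
Let $G$ be a (triangle, strict clock)-free graph that contains a cube $Q$. Then $G=Q$ or $G$ has a clique cutset.
\end{lemma}

\begin{proof}
We begin with single vertices.

\step{\label{st:one}Every vertex $v\notin Q$ has at most one neighbour in $Q$.}

The neighbours of $v$ form a stable set. If two of them are at distance two in $Q$, then they lie on a hole of length four in which $v$ has exactly two neighbours, which is impossible. So if \eqref{st:one} fails, we may assume that the neighbours of $v$ in $Q$ are exactly $000$ and $111$. But then $v$ has exactly two neighbours in the hole $000\dd100\dd110\dd111\dd011\dd001\dd000$. This proves \eqref{st:one}.

\medskip

Suppose that $G\neq Q$ and that $G$ has no clique cutset. Let $D$ be a component of $G\setminus Q$. Then $N(D)$ is not a clique, so there is a path $P$ with non-adjacent ends in $Q$ and interior in $D$. Choose $P$ as short as possible, and let $p,q$ be its ends.

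\step{\label{st:two}At most one vertex of $Q\setminus\{p,q\}$ has a neighbour in $P^*$, and such a vertex is adjacent to both $p$ and $q$.}

Let $z\in Q\setminus\{p,q\}$ have a neighbour in $P^*$. By \eqref{st:one}, this neighbour is adjacent to neither $p$ nor $q$. If $z$ were non-adjacent to $p$ or to $q$, then part of $P^*$ would give a shorter choice for $P$. If there were two such vertices $z,z'$, they would be non-adjacent because $G$ is triangle-free, and part of $P^*$ would again give a shorter choice, with ends $z,z'$. This proves \eqref{st:two}.

\medskip

By symmetry, we may assume that $p=000$ and $q\in\{111,110\}$, and by \eqref{st:two}, that no vertex of $Q\setminus\{p,q\}$ has a neighbour in $P^*$, except possibly $100$ when $q=110$. If $q=111$, let $H=P\cup\{100,110\}$. If $q=110$, let $H=P\cup\{001,101,111\}$. In both cases $H$ is a hole, and the neighbours of $010$ in $H$ are exactly $000$ and $110$, a contradiction.
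\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}, assuming Theorem~\ref{thm:main}]
We use induction on $n$, the case $n=2$ being clear. If $G$ has a vertex of degree at most two, we delete it and apply the inductive hypothesis. Otherwise, $G$ contains a cube by Theorem~\ref{thm:main}. The cube itself is bipartite, with $8$ vertices and $12$ edges. So by Lemma~\ref{lem:cube}, we may assume that $G$ has a clique cutset $K$, and $|K|\leq 2$.

Write $G$ as the union of two proper induced subgraphs that intersect in $K$. Each has at least two vertices, since $G$ has no isolated vertex. Their $3$-colourings can be made to agree on $K$ by permuting colours. Moreover, $G$ has at most $2(n+|K|)-6-\binom{|K|}{2}\leq 2n-3$ edges.
\end{proof}

\section{Triangles}

Next, we reduce Theorems~\ref{thm:strict} and \ref{thm:short} to Theorem~\ref{thm:three}.

An \emph{amalgam} in a graph $G$ is a partition of $V(G)$ into $V_1,V_2$ and a possibly empty clique $K$, with $|V_1|,|V_2|\geq 2$, together with non-empty sets $A_1\subseteq V_1$ and $A_2\subseteq V_2$, such that:
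\begin{itemize}
    \item $A_1$ is complete to $A_2$, and there are no other edges between $V_1$ and $V_2$; and
    \item $K$ is complete to $A_1\cup A_2$.
\end{itemize}
We use the decomposition theorem for cap-free graphs in the following weak form.

\begin{theorem}[Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c \cite{cckv}]\label{thm:cap}
Let $G$ be a cap-free graph that contains a triangle. Then $G$ has no hole, or has a vertex adjacent to all other vertices, or has a clique cutset, or has an amalgam.
\end{theorem}

When short thetas are excluded too, amalgams become trivial:

\begin{lemma}\label{lem:triangle}
Let $G$ be a graph with no strict clock that contains a triangle. Then $G$ has a clique cutset, or $G$ has adjacent twins, or the complement of $G$ is disconnected.
\end{lemma}

\begin{proof}
Suppose not. A graph with no hole is complete or has a clique cutset \cite{dirac}. So by Theorem~\ref{thm:cap}, $G$ has an amalgam; we use the notation above.

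\step{\label{st:notclique}Neither $A_1$ nor $A_2$ is a clique.}

Suppose that $A_1$ is a clique. Since $A_1\cup K$ is not a clique cutset, we have $V_1=A_1$. But then any two vertices of $V_1$ are adjacent twins. By symmetry, this proves \eqref{st:notclique}.

\medskip

Let $a,a'\in A_1$ be non-adjacent, and suppose that $V_2\setminus A_2$ has a component $D$. Then $D$ is anticomplete to $\{a,a'\}$, while $N(D)\subseteq A_2\cup K$ is complete to $\{a,a'\}$. As $N(D)$ is not a clique cutset, there is a path $P$ with non-adjacent ends in $N(D)$ and interior in $D$. Now $a'$ has exactly two neighbours in the hole $P\cup\{a\}$, a contradiction. So $V_2=A_2$, and similarly $V_1=A_1$. But then $A_1$ is complete to $G\setminus A_1$, and the complement of $G$ is disconnected, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}, assuming Theorem~\ref{thm:three}]
We prove a weighted version by induction on $|V(G)|$. Give each vertex $v$ a positive integer weight $w(v)$, and let $k$ be the largest total weight of a clique. We claim that, from a palette of $\lfloor 3k/2\rfloor$ colours, we can assign $w(v)$ colours to each vertex $v$ so that adjacent vertices receive disjoint sets.

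If $G$ has a clique cutset, we colour the two sides and permute colours so that they agree on the cutset. If $G$ has adjacent twins, we delete one and add its weight to the other, which does not change $k$. If $V(G)$ splits into two non-empty sets complete to each other, with largest clique weights $k_1$ and $k_2$, then $k=k_1+k_2$ and we colour the two sets from disjoint palettes. So by Lemma~\ref{lem:triangle} we may assume that $G$ is triangle-free, and therefore has a proper colouring $f:V(G)\to\mathbb{Z}_3$.

The rest is a standard multicolouring argument. Let $m=\lfloor k/2\rfloor$. Take three ordered blocks of $m$ colours, indexed by $\mathbb{Z}_3$, and one spare colour if $k$ is odd; this is $\lfloor 3k/2\rfloor$ colours in total. A vertex $v$ with $w(v)\leq m$ receives the first $w(v)$ colours of block $f(v)$. A vertex $v$ with $w(v)>m$ receives all of block $f(v)$, the spare colour if there is one, and the last $e(v)=w(v)-\lceil k/2\rceil$ colours of block $f(v)+1$; note that $0\leq e(v)\leq m$. Every neighbour of such a vertex $v$ has weight at most $k-w(v)=m-e(v)$, and so receives none of these colours. This proves the claim, and hence the upper bound.

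For equality, take $\lfloor\omega/2\rfloor$ cycles of length five, and one more vertex if $\omega$ is odd, and make these parts pairwise complete. This graph has clique number $\omega$ and chromatic number $\lfloor 3\omega/2\rfloor$. Each of its holes is either one of the parts, or consists of a non-adjacent pair from each of two parts. Since no part has a stable set of size three, every vertex outside a hole has at least three neighbours in it.
\end{proof}

For Theorem~\ref{thm:short}, we pass to a triangle-free induced subgraph by random sampling, a familiar device in this area (see \cite{ko}). Statement \eqref{st:sparse} below is a variant of an argument of Gy\'arf\'as, Hubenko and Solymosi \cite{ghs}.

\begin{proof}[Proof of Theorem~\ref{thm:short}, assuming Theorem~\ref{thm:three}]
There is a graph on $\rho-1$ vertices with clique number at most $\omega$ and no stable set of size three. It contains no theta, and its chromatic number is at least $(\rho-1)/2$. This gives the lower bound.

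Now let $G$ have no short theta and clique number at most $\omega$. Let $d$ be the largest minimum degree of an induced subgraph of $G$. Since $\chi(G)\leq d+1$, we may suppose for a contradiction that $d>2^{32}\rho$. We may also assume that $G$ itself has minimum degree $d$. Since $G$ is $K_{2,3}$-free, two non-adjacent vertices have fewer than $\rho$ common neighbours.

\step{\label{st:sparse}Every set of at most $d$ vertices spans at most $2^{-10}d^2$ edges.}

Suppose not. Then some induced subgraph $H$ with $|H|\leq d$ has minimum degree more than $2^{-10}d$. If $H$ has a stable set of size $2^{11}$, then by inclusion--exclusion the neighbourhoods of its members cover more than $2d-2^{21}\rho>d$ vertices of $H$, which is impossible. So a maximum stable set $I$ of $H$ has $|I|<2^{11}$. Every vertex of $H\setminus I$ has a neighbour in $I$, and at most $2^{21}\rho$ of them have two or more. For $x\in I$, the vertices of $H$ whose only neighbour in $I$ is $x$ form a clique with $x$, since $I$ is maximum. Hence $|H|\leq 2^{21}\rho+2^{11}\omega\leq 2^{22}\rho<2^{-10}d$, a contradiction. This proves \eqref{st:sparse}.

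\medskip

Let $n=|V(G)|$. Order $V(G)$ so that, for every $v$, the set $F(v)$ of later neighbours of $v$ has size at most $d$. Form a set $X$ by choosing each vertex independently with probability $p=8/d$. Call $v$ \emph{bad} if $X\cap F(v)$ spans an edge, and let $Y$ be the set of vertices of $X$ that are not bad. The first vertex of any triangle in $X$ is bad, so $Y$ is triangle-free.

Let $v\in F(u)$, and condition on $u,v\in X$. By \eqref{st:sparse}, the probability that $v$ is bad is at most $2^{-10}d^2p^2=1/16$, and the probability that $u$ is bad is at most $1/16+p\,|N(v)\cap F(u)|$. Also by \eqref{st:sparse}, the sum of $|N(v)\cap F(u)|$ over all $u$ and all $v\in F(u)$ is at most $2^{-9}d^2n$. Since $G$ has at least $dn/2$ edges, the expected number of edges in $Y$ is at least
\[
p^2\left(\frac78\cdot\frac{dn}{2}-2^{-9}pd^2n\right)=\frac{27}{8}\,pn .
\]
The expected size of $Y$ is at most $pn$, so some choice of $Y$ spans more than $2|Y|$ edges. But $Y$ contains no triangle and no short theta, and hence no strict clock. This contradicts Theorem~\ref{thm:three}.
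\end{proof}

\section{An extreme bag}\label{sec:bag}

It remains to prove Theorem~\ref{thm:main}. In this section, we choose the separation that we will work with and establish its basic properties.

Let $B\subseteq V(G)$ be non-empty and connected. We call $B$ \emph{admissible} if some hole of $G\setminus B$ has at most one vertex in $N(B)$.

\begin{lemma}\label{lem:start}
Every (triangle, strict clock)-free graph of minimum degree at least three has an admissible set.
\end{lemma}

\begin{proof}
Let $H$ be a shortest cycle. Then $H$ is a hole, and there is a vertex $v\notin H$. Suppose that $v$ has at least three neighbours in $H$. They divide $H$ into at least three paths, each of length at least two, and any one of these paths forms with $v$ a cycle shorter than $H$. This is impossible, and $v$ does not have exactly two neighbours in $H$ either. So $\{v\}$ is admissible.
\end{proof}

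We work towards a contradiction under the following assumption.

\begin{assumption}\label{as:bag}
The graph $G$ is connected and (triangle, cube, strict clock)-free, and has minimum degree at least three. The set $B$ is admissible, and is maximal under inclusion with this property. We write $S=N(B)$ and $R=G\setminus N[B]$.
\end{assumption}

Our bag is $R\cup S$. Since $G$ is connected and $B\neq V(G)$, the cutset $S$ is non-empty. For any two non-adjacent vertices $s,t\in S$ there is a path from $s$ to $t$ with interior in $B$, which we call a \emph{marker path} for $s,t$. The interior of a marker path is anticomplete to $R$.

For $s\in S$, an \emph{$s$-sector} is a path $P\subseteq R$ of length at least two such that the neighbours of $s$ in $P$ are exactly the two ends of $P$. Then $P\cup\{s\}$ is a hole. A \emph{sector} is an $s$-sector for some $s\in S$. Since $G$ is triangle-free, any two neighbours of $s$ that are consecutive along a path in $R$ are the ends of an $s$-sector.

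The maximality of $B$ is used only in the next lemma.

\begin{lemma}\label{lem:max}
Under Assumption~\ref{as:bag}, the following hold for every $s\in S$.
\begin{enumerate}[(i)]
    \item Every cycle in $R$ contains at least three neighbours of $s$.
    \item For every $t\in S\setminus\{s\}$, every $t$-sector contains a neighbour of $s$.
    \item There is at least one sector.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $B'=B\cup\{s\}$ is connected, so it is not admissible. Note that $N(B')\subseteq S\cup N(s)$.

Let $H$ be a hole in $R$. Then $H$ has at least two vertices in $N(B')$, and these are neighbours of $s$. Since $G$ has no strict clock, $s$ has at least three neighbours in $H$. The vertex set of every cycle includes a hole, so (i) follows.

If a $t$-sector $P$ contained no neighbour of $s$, then $t$ would be the only vertex of the hole $P\cup\{t\}$ in $N(B')$. This proves (ii).

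Finally, let $H$ be a hole of $G\setminus B$ with at most one vertex in $S$. If $H$ has a vertex $t\in S$, then $H\setminus\{t\}$ is a $t$-sector. Otherwise $H\subseteq R$, and by (i), the part of $H$ between two consecutive neighbours of $s$ is an $s$-sector. This proves (iii).
\end{proof}

Marker paths allow us to sharpen Lemma~\ref{lem:max}(ii).

\begin{lemma}\label{lem:unique}
Under Assumption~\ref{as:bag}, the following hold for all distinct $s,t\in S$.
\begin{enumerate}[(i)]
    \item The vertices $s$ and $t$ have at most one common neighbour in $R$.
    \item If $P$ is an $s$-sector, then $t$ has exactly one neighbour in $P$, and $t$ is non-adjacent to $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $y,y'\in R$ are distinct common neighbours of $s$ and $t$. Then $st$ and $yy'$ are non-edges. Let $M$ be a marker path for $s,t$. Then $y'$ has exactly two neighbours in the hole $M\cup\{y\}$, a contradiction. This proves (i).

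Now let $P$ be an $s$-sector. By Lemma~\ref{lem:max}(ii), $t$ has a neighbour in $P$. By the same lemma, every $t$-sector included in $P$ contains a neighbour of $s$, and therefore contains an end of $P$.

Suppose that $t$ has at least three neighbours in $P$. Three consecutive ones determine two $t$-sectors, each containing an end of $P$. So $t$ is adjacent to both ends of $P$, contrary to (i). Suppose next that $t$ has exactly two neighbours in $P$. They determine a $t$-sector, so one of them is an end of $P$, and hence $t$ is non-adjacent to $s$. Then $t$ has exactly two neighbours in the hole $P\cup\{s\}$, a contradiction.

So $t$ has exactly one neighbour in $P$. Since $t$ does not have exactly two neighbours in $P\cup\{s\}$, it is non-adjacent to $s$. This proves (ii).
\end{proof}

Let $P$ be a sector and let $c\in P$. A \emph{branch of $P$ at $c$} is a path $Q\subseteq R$ from $c$ to a vertex $u\neq c$, called its \emph{tip}, such that:
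\begin{itemize}
    \item $P\cap Q=\{c\}$, and $P\cup Q$ induces a tree;
    \item $Q^*$ is anticomplete to $S$; and
    \item $u$ has a neighbour in $S$.
\end{itemize}

\begin{lemma}\label{lem:branch}
Under Assumption~\ref{as:bag}, let $P$ be an $s$-sector, and let $c\in P$ have a neighbour in $R\setminus P$. Then there is a branch of $P$ at $c$.
\end{lemma}

\begin{proof}
Choose a longest path $Q\subseteq R$ with end $c$ such that $P\cap Q=\{c\}$, the set $T=P\cup Q$ induces a tree, and $Q\setminus\{c\}$ is anticomplete to $S$. The one-vertex path qualifies, so $Q$ exists. Let $q$ be its other end, where $q=c$ if $Q=\{c\}$.

The vertex $q$ has a neighbour $u\in R\setminus T$. If $q=c$, this is our hypothesis. Otherwise, $q$ has at least three neighbours, all in $R$, and only one of them is in $T$.

\step{\label{st:tree}The only neighbour of $u$ in $T$ is $q$.}

Suppose that $u$ has another neighbour $e\in T$. The path $W$ of $T$ from $q$ to $e$ forms a cycle with $u$. By Lemma~\ref{lem:max}(i), this cycle contains three neighbours of $s$. The only neighbours of $s$ in $T$ are the ends of $P$, so $u$ is adjacent to $s$, and $W$ contains both ends of $P$. Let $p$ be an end of $P$ different from $c$. Then $p$ is a leaf of $T$ and $p\neq q$, so $p=e$. But now $\{s,u,p\}$ is a triangle. This proves \eqref{st:tree}.

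\medskip

By \eqref{st:tree} and the choice of $Q$, the vertex $u$ has a neighbour in $S$. So $Q\cup\{u\}$ is a branch of $P$ at $c$.
\end{proof}

\section{Seagulls in the bag}

Let $P$ be an $s$-sector, let $y$ be an end of $P$, and let $c$ be the neighbour of $y$ in $P$. Then $s\dd y\dd c$ is a seagull. Since $G$ has no strict clock, every hole that passes through $s$ and $c$ and avoids $y$ must contain a third neighbour of $y$. In this section, we apply this observation several times to show that the ends of a sector are very restricted.

\begin{lemma}\label{lem:second}
Under Assumption~\ref{as:bag}, let $P$ be an $s$-sector, and let $c\in P$ be adjacent to an end of $P$. Then $c$ has no neighbour in $S$, and there is a branch of $P$ at $c$.
\end{lemma}

\begin{proof}
Let $y$ be an end of $P$ adjacent to $c$. Since $c\in P^*$, it is non-adjacent to $s$. Suppose that $c$ has a neighbour $t\in S\setminus\{s\}$. By Lemma~\ref{lem:unique}(ii), $t$ has no other neighbour in $P\cup\{s\}$. Let $M$ be a marker path for $s,t$. Then $M\cup(P\setminus\{y\})$ is a hole, and the neighbours of $y$ in it are exactly $s$ and $c$, a contradiction.

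So all neighbours of $c$ are in $R$. There are at least three of them, and only two are in $P$. Thus Lemma~\ref{lem:branch} gives a branch at $c$.
\end{proof}

Two sectors that start at the same vertex can only part immediately:

\begin{lemma}\label{lem:fork}
Under Assumption~\ref{as:bag}, let $s,t\in S$ be distinct. Let $P$ be an $s$-sector from $y$ to $x$, and let $P'$ be a $t$-sector from $y$ to $u$. Suppose that $P\cup P'$ induces a tree with exactly three leaves $x,y,u$, and let $c$ be its vertex of degree three. Then $y$ is adjacent to $c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unique}(ii), the vertices $s,t$ are non-adjacent, and $y$ is both the only neighbour of $t$ in $P$ and the only neighbour of $s$ in $P'$. Let $W$ be the path of the tree from $x$ to $u$. Then $x$ is the only neighbour of $s$ in $W$, and $u$ is the only neighbour of $t$ in $W$. So $W$ and a marker path for $s,t$ form a hole. The neighbours of $y$ in this hole are $s$, $t$ and possibly $c$. Since there are not exactly two, $y$ is adjacent to $c$.
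\end{proof}

This tells us where a branch can lead.

\begin{lemma}\label{lem:tip}
Under Assumption~\ref{as:bag}, let $P$ be an $s$-sector, let $c\in P$ be adjacent to an end of $P$, and let $Q$ be a branch of $P$ at $c$ with tip $u$. Then $u$ is non-adjacent to $s$. Moreover, for every neighbour $t\in S$ of $u$, the unique neighbour of $t$ in $P$ is an end of $P$ and is adjacent to $c$.
\end{lemma}

\begin{proof}
Let $p$ be an end of $P$ adjacent to $c$. If $u$ is adjacent to $s$, then $(P\setminus\{p\})\cup Q\cup\{s\}$ is a hole in which the neighbours of $p$ are exactly $s$ and $c$. So $u$ is non-adjacent to $s$.

Let $t\in S$ be adjacent to $u$. By Lemma~\ref{lem:unique}(ii), $t$ has a unique neighbour $y$ in $P$, and $y\neq c$ by Lemma~\ref{lem:second}. Let $P'$ be the path from $y$ to $u$ in the tree $P\cup Q$. Then $P'$ is a $t$-sector, so it contains a neighbour of $s$ by Lemma~\ref{lem:max}(ii). The only neighbours of $s$ in $P\cup Q$ are the ends of $P$, so $y$ is an end of $P$. Now Lemma~\ref{lem:fork}, applied to $P$ and $P'$, shows that $y$ is adjacent to $c$.
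\end{proof}

The next result is the only place where we use that $G$ is cube-free.

\begin{theorem}\label{thm:end}
Under Assumption~\ref{as:bag}, we have $|S|\geq 2$, and every sector has an end that is complete to $S$.
\end{theorem}

\begin{proof}
Sectors exist by Lemma~\ref{lem:max}(iii). Let $P$ be any sector, say an $s$-sector, and let $c\in P$ be adjacent to an end of $P$. By Lemma~\ref{lem:second}, $c$ is anticomplete to $S$, and there is a branch $Q$ of $P$ at $c$. Let $u$ be its tip, and let $t\in S$ be adjacent to $u$. By Lemma~\ref{lem:tip}, we have $t\neq s$, and so $|S|\geq 2$. Moreover, the unique neighbour $y$ of $t$ in $P$ is an end of $P$ and is adjacent to $c$. Let $x$ be the other end of $P$.

We will show that $y$ is complete to $S$. Suppose that some $r\in S$ is non-adjacent to $y$; then $r\neq s,t$.

\step{\label{st:almost}The vertices $s,y,t,u,r,x$ form a hole in this order, and the neighbours of $c$ in this hole are exactly $x$, $y$ and $u$.}

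The path $Q\cup\{y\}$ is a $t$-sector, so it contains a neighbour of $r$. This neighbour is not $y$, and is not in $Q\setminus\{u\}$; so it is $u$. By Lemma~\ref{lem:tip}, the unique neighbour of $r$ in $P$ is $x$, and $x$ is adjacent to $c$. Hence $P=y\dd c\dd x$. Now the $t$-sector $Q\cup\{y\}$ and the $r$-sector $Q\cup\{x\}$ have the common end $u$, so $u$ is adjacent to $c$ by Lemma~\ref{lem:fork}.

Since $G$ is triangle-free, the sets $\{x,y,u\}$ and $\{r,s,t\}$ are stable. Finally, we have seen that $su$, $tx$ and $ry$ are non-edges, and that $c$ is anticomplete to $S$. This proves \eqref{st:almost}.

\medskip

The configuration in \eqref{st:almost} is symmetric in $r,s,t$, and we use nothing else about these vertices from now on. Among all marker paths for two of $r,s,t$, let $M$ be a shortest one. We may assume that its ends are $s$ and $t$.

The set $M\cup\{u,c,x\}$ is a hole, and $r$ is adjacent to $u$ and $x$. So $r$ has a third neighbour in this hole, which is a vertex $b\in M^*$. There is a marker path for $r,s$ whose interior lies in the part of $M$ from $s$ to $b$. Since it is no shorter than $M$, the vertex $b$ is adjacent to $t$. Similarly, $b$ is adjacent to $s$. Since $b\in B$ is anticomplete to $R$, the set $\{b,r,s,t,x,y,u,c\}$ induces a cube, a contradiction.
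\end{proof}

\section{Completing the proof}

We have found a common end for all sectors. To finish, we leave a sector through its other end.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is a (triangle, cube, strict clock)-free graph of minimum degree at least three. We may assume that $G$ is connected. By Lemma~\ref{lem:start}, we may choose $B$, $S$ and $R$ so that Assumption~\ref{as:bag} holds.

By Lemma~\ref{lem:max}(iii) and Theorem~\ref{thm:end}, we have $|S|\geq 2$, and some vertex $y\in R$ is complete to $S$. By Lemma~\ref{lem:unique}(i), every vertex of $R\setminus\{y\}$ has at most one neighbour in $S$. So Theorem~\ref{thm:end} implies:

\step{\label{st:all}The vertex $y$ is an end of every sector.}

Let $P$ be an $s$-sector, and let $x$ be its end different from $y$. The vertex $x$ has degree at least three, with one neighbour in $S$, one in $P$, and none in $B$. So it has a neighbour in $R\setminus P$. By Lemma~\ref{lem:branch}, there is a branch $Q$ of $P$ at $x$. Let $u$ be its tip, and let $t\in S$ be adjacent to $u$.

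If $t=s$, then $Q$ is an $s$-sector that does not contain $y$, contrary to \eqref{st:all}. So $t\neq s$. By Lemma~\ref{lem:unique}(ii), $y$ is the only neighbour of $t$ in $P$. It follows that $P\cup Q$ is a $t$-sector from $y$ to $u$. But it contains two neighbours of $s$, namely $x$ and $y$, contrary to Lemma~\ref{lem:unique}(ii). This completes the proof.
\end{proof}

\end{document}
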